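\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AS}{\EuScript A}
\newcommand{\BS}{\EuScript B}
\newcommand{\CS}{\EuScript C}
\newcommand{\DS}{\EuScript D}
\newcommand{\ES}{\EuScript E}
\newcommand{\MS}{\EuScript M}
\newcommand{\ZS}{\EuScript Z}
\newcommand{\HC}{\mathcal H}
\newcommand{\JC}{\mathcal J}
\newcommand{\KC}{\mathcal K}
\newcommand{\PC}{\mathcal P}
\newcommand{\XC}{\mathcal X}
\newcommand{\Zc}{\mathfrak Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
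\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uEnd}{\underline{\End}}

\title{Lifting central objects and monoidal functors for Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Hogancamp proved that a complex $Z$ which centralizes a monoidal category $\AS$ up to homotopy also centralizes $\KC^b(\AS)$, provided there are no negative Exts from $Z\star X$ to $Y\star Z$ for any $X,Y\in\AS$. We show that if $\AS$ is the Hecke category of any Coxeter system, and the orders of the finite parabolic subgroups are invertible, then it is enough that $Z$ have no negative self-Exts. In the same setting, every graded monoidal functor $\AS\to\KC^b(\BS)$ extends to $\KC^b(\AS)$, with no vanishing hypothesis. Over an arbitrary integral domain, vanishing need only be checked on finite parabolic subgroups. The lifts are homotopy coherent, and unique as such.

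As an application we prove Elias's conjecture that the flattening functor extends to the homotopy category of the extended affine Hecke category. We also disprove the conjectured vanishing of negative Exts for this functor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Drinfeld centralizers and monoidal functors}

Let $A$ be a ring. An element of an $A$-bimodule which commutes with a spanning set of $A$ commutes with all of $A$. When $A$ is categorified by an additive monoidal category $(\AS,\star,\one)$, signed linear combinations become bounded complexes, and the corresponding statement becomes a problem in obstruction theory.

Let $\MS$ be an additive $\star$-bimodule category over $\AS$. Recall that an object of the \emph{Drinfeld centralizer} $\ZS(\AS,\MS)$ is an object $Z$ with natural isomorphisms $\tau_X\colon Z\star X\to X\star Z$, multiplicative in $X\in\AS$. The main theorem of Elias and Hogancamp \cite[Theorems 1.5 and 1.20]{EH} lifts $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$ to $\ZS(\KC^b(\AS),\KC^b(\MS))$, and to a homotopy coherent version of it, under the hypothesis
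\begin{equation}\label{eq:EH}
H^{<0}\,\uHom(Z\star X,Y\star Z)=0\qquad\text{for all }X,Y\in\AS .
\end{equation}
Their applications concern Hecke categories. Our goal is to show that for Hecke categories almost all of \eqref{eq:EH} is unnecessary, and to solve the companion problem of lifting monoidal functors.

Fix an integral domain $\kk$ and a Coxeter system $(W,S)$, with $S$ finite, realized over $\kk$ as in \S\ref{ss:hecke}. Let $\HC$ be the diagrammatic Hecke category, with direct sums and grading shifts $(m)$ adjoined. For $I\subset S$, let $\HC_I$ be the full subcategory generated under sums and products by the $\one(m)$ and the $B_s$ with $s\in I$. We call $I$ \emph{finitary} if $W_I$ is finite.

\begin{definition}
An \emph{extended Hecke category} is an additive $\kk$-linear monoidal category $\AS=\bigoplus_{g\in\Gamma}\AS_g$, graded by a group $\Gamma$, such that $\AS_1=\HC$ and each $\AS_g$ contains an invertible object. We allow $\Gamma=1$.
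\end{definition}

In the next three theorems, $\AS$ is an extended Hecke category, $\MS$ is an additive $\star$-bimodule category over it, and $\BS$ is any additive $\kk$-linear monoidal category.

\begin{theorem}\label{thm:A}
Assume that $|W_I|$ is invertible in $\kk$ for every finitary $I$. Let $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$, and suppose that $H^{<0}\,\uHom(\one(m)\star Z,Z)=0$ for all $m\in\Z$. Then $(Z,\tau)$ lifts to $\ZS(\KC^b(\AS),\KC^b(\MS))$.
\end{theorem}

For monoidal functors no vanishing remains to be checked. Call $F\colon\AS\to\KC^b(\BS)$ \emph{graded} if each $F(\one(m))$ is isomorphic to an object of $\BS$. This holds whenever $\BS$ has a grading shift which the monoidal functor $F$ respects.

\begin{theorem}\label{thm:B}
Assume that $|W_I|$ is invertible in $\kk$ for every finitary $I$. Then every graded $\kk$-linear monoidal functor $F\colon\AS\to\KC^b(\BS)$ extends to an exact monoidal functor $\KC^b(\AS)\to\KC^b(\BS)$.
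\end{theorem}

Both are special cases of a result valid over any $\kk$. Call a set $\JC$ of finitary subsets \emph{sufficient} if, for each finitary $I$, the indices $[W_I:W_J]$ with $J\in\JC$ and $J\subset I$ generate the unit ideal of $\kk$. The set of all finitary subsets is always sufficient. Theorems \ref{thm:A} and \ref{thm:B} are the case $\JC=\{\emptyset\}$ of the following.

\begin{theorem}\label{thm:C}
Let $\JC$ be sufficient, and let $\XC$ be the set of objects of the categories $\HC_J$, $J\in\JC$.
\begin{enumerate}
\item If $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$ satisfies $H^{<0}\,\uHom(X\star Z,Z)=0$ for all $X\in\XC$, then it lifts to $\ZS(\KC^b(\AS),\KC^b(\MS))$.
\item If a $\kk$-linear monoidal functor $F\colon\AS\to\KC^b(\BS)$ satisfies $H^{<0}\,\uHom(F(X),\one)=0$ for all $X\in\XC$, then it extends to an exact monoidal functor on $\KC^b(\AS)$.
\end{enumerate}
More precisely, in each case the space of homotopy coherent lifts to $\Ch^b(\AS)$ is contractible.
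\end{theorem}

This is proven in \S\ref{ss:proofC}, by combining an abstract lifting lemma (Theorem \ref{thm:lifting}) with a theorem about Hecke categories (Theorem \ref{thm:test}).

Here is the mechanism. The negative Exts in \eqref{eq:EH} are only the \emph{coefficients} of the obstruction theory. They assemble into an object $N$ of the derived Drinfeld center of $\AS$, and the obstructions are controlled by the morphisms from the unit to $N$ in that center. These behave like group cohomology. They can be computed from the finite parabolic subgroups, and for a finite group there is a transfer whose composite with restriction is the index. Consequently the obstruction groups can vanish even when $N$ does not.

\begin{remark}
One would like to drop the remaining hypotheses, and \S\ref{s:sharp} shows the limits on doing so. Theorem \ref{thm:A} is false without the condition on self-Exts. Our proof of Theorem \ref{thm:B} allows any monoidal dg target in which $H^{<0}\,\uHom(F(\one(m)),\one)=0$, and in that generality it is false in characteristic $2$. We do not know whether Theorem \ref{thm:B} can fail in bad characteristic for a target of the special form $\KC^b(\BS)$.
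\end{remark}

\subsection{Applications to flattening and induction}

Let $\HC_n$ be the Hecke category of $S_n$, and let $\HC_n^{\mathrm{ext}}$ be the extended affine Hecke category on $n$ strands, with identity component $\HC_n^{\mathrm{aff}}$. The map from cylindrical braids to planar braids is categorified by a \emph{flattening functor} $\Flat\colon\HC_n^{\mathrm{ext}}\to\KC^b(\HC_n)$. It was announced in \cite{Eli}, and constructed over $\mathbb C$ by Mackaay, Miemietz and Vaz \cite{MMV1}. Elias conjectured that it extends to complexes \cite[\S1.6]{Eli}, and \cite[Remark 1.15]{EH} names this conjecture as a motivation which its methods do not reach.

\begin{corollary}\label{cor:flat}
Over any integral domain, every flattening functor (Definition \ref{def:flat}) extends to an exact monoidal functor $\KC^b(\HC_n^{\mathrm{ext}})\to\KC^b(\HC_n)$, with a contractible space of homotopy coherent extensions.
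\end{corollary}

The same remark in \cite{EH} records as conjectural the vanishing of negative Exts for $\Flat$. That route to Corollary \ref{cor:flat} is closed.

\begin{proposition}\label{prop:neg}
For $n\geq3$ there are $X,Y\in\HC_n^{\mathrm{aff}}$ with $H^{<0}\,\uHom(\Flat X,\Flat Y)\neq0$.
\end{proposition}

Mackaay, Miemietz and Vaz also construct, over $\mathbb R$, a graded monoidal functor $\Psi\colon\HC_a^{\mathrm{ext}}\boxtimes\HC_b^{\mathrm{ext}}\to\KC^b(\HC_{a+b}^{\mathrm{ext}})$ which categorifies the parabolic embedding of affine Hecke algebras. They pose the problem of extending it \cite[\S1]{MMV2}; see also \cite[Problem 1.1]{GN}.

\begin{corollary}\label{cor:ind}
The functor $\Psi$ extends to a monoidal functor
$\KC^b(\HC_a^{\mathrm{ext}})\boxtimes\KC^b(\HC_b^{\mathrm{ext}})\to\KC^b(\HC_{a+b}^{\mathrm{ext}})$, exact in each variable.
\end{corollary}

\subsection{The coherent Drinfeld centralizer}

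We express homotopy coherence using algebras and bimodules in the $\infty$-category of dg categories. In \cite{EH} it is expressed using $A_\infty$-modules over a bar complex, and we do not compare the two models. Our uniqueness statements concern coherent lifts. The existence statements for $\KC^b$ do not refer to any model.

\begin{remark}
Coherent central structures on certain Rouquier complexes in type $A$ were also obtained in \cite{LMGRSW,SW}. In that setting invertibility supplies all of \eqref{eq:EH}.
\end{remark}

\begin{remark}
The reduction to finite parabolic subgroups is not new. Tao and Travkin \cite{TT} proved that geometric Hecke categories are monoidal colimits of their finite type subcategories, and Li, Nadler, Varshavsky and Yun \cite{LNVY} gave an axiomatic version. Proposition \ref{prop:descent} is a weak form of this theorem, proven with the filtration and the posets of \cite[\S2.2]{LNVY}. We include the proof because the same filtration is needed for the transfer. A functor from the affine to the finite Hecke category was a motivation for \cite{TT}, where the construction of the higher homotopies is left open. Corollary \ref{cor:flat} supplies them in the diagrammatic setting.
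\end{remark}

\begin{remark}
The transfer (Proposition \ref{prop:transfer}) is the main new ingredient. Its models are the transfer in group cohomology, the skyscraper summand of the Springer sheaf, and Ocneanu rigidity for fusion categories \cite{ENO}, especially the proof through the Drinfeld center in \cite{GHS}. The Postnikov towers in \S\ref{ss:postnikov} are a chain-level form of those in \cite{Tab,HNP}.
\end{remark}

\section{The lifting lemma}\label{s:lifting}

Throughout this section $\AS$ is a small additive $\kk$-linear monoidal category whose hom spaces are free over $\kk$. We assume that $\AS$ is \emph{rigid}: every object has a left and a right dual.

\subsection{DG categories}

Differentials have degree $+1$, and $\uHom$ denotes a hom complex. Let $\dgCat$ be the $\infty$-category of small dg categories with quasi-equivalences inverted. It is symmetric monoidal under the derived tensor product. By a \emph{monoidal dg category}, a \emph{coherent monoidal functor}, and a \emph{$\star$-bimodule dg category} we mean an associative algebra, an algebra map, and a bimodule in $\dgCat$. For $\kk$-linear categories, placed in degree zero, these are the usual notions. The dg categories $\Ch^b(\BS)$ and $\Ch^b(\MS)$ give further examples. We write $\Map_\star(\AS,\CS)$ for the space of coherent monoidal functors.

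Let $\wh\CS$ be the derived $\infty$-category of right dg modules over $\CS$. A $\kk$-linear functor is \emph{continuous} if it preserves colimits. The right adjoint of $U$ is written $U^R$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Applying a lax symmetric monoidal, quasi-isomorphism preserving functor of complexes to all hom complexes gives a lax symmetric monoidal functor on $\dgCat$, naturally in the functor \cite{GH,Hau}. In particular it acts on algebras and on bimodules.
\item[(F2)] The functor $\CS\mapsto\wh\CS$ is symmetric monoidal. It identifies $\Map(\CS,\DS)$ with the space of continuous functors $\wh\CS\to\wh\DS$ which carry $\CS$ into $\DS$ \cite{Toe,Coh}.
\item[(F3)] Since $\AS$ is rigid, a continuous right adjoint of a functor of $\wh\AS$-modules or bimodules is a right adjoint as a module or bimodule functor \cite[Chapter 1, Lemma 9.3.6]{GR}.
\item[(F4)] Continuous monoidal functors $\wh\AS\to\wh\CS$ are the same as $(\wh\AS,\wh\CS)$-bimodule structures on the right $\wh\CS$-module $\wh\CS$ \cite[\S4.7.1]{Lur}.
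\end{enumerate}

\subsection{The coherent Drinfeld centralizer}

\begin{definition}
For a presentable $\wh\AS$-bimodule $\ES$, let $\Zc(\AS,\ES)$ be the $\infty$-category of continuous bimodule functors $U\colon\wh\AS\to\ES$. We call $U(\one)$ the \emph{underlying object} of $U$. Put $\Zc(\AS)=\Zc(\AS,\wh\AS)$. For a $\star$-bimodule dg category $\MS$, let $\Zc(\AS,\MS)\subset\Zc(\AS,\wh\MS)$ be the full subcategory of those $U$ whose underlying object lies in $\MS$.
\end{definition}

The functor $U\mapsto U(\one)$ is continuous and conservative. The isomorphisms $U(\one)\star X\simeq U(X)\simeq X\star U(\one)$, which we call the \emph{half-braiding} of $U$, give a functor
\[
\Zc(\AS,\MS)\to\Zc(\AS,H^0\MS)=\ZS(\AS,H^0\MS).
\]
The category $\Zc(\AS)$ is monoidal under composition, with unit $\id$. It is in fact $E_2$-monoidal, so its homotopy category is braided, and on underlying objects the braiding is the half-braiding; see \cite[\S5.3.1]{Lur} and \cite{BFN}.

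\begin{remark}\label{rmk:complexes}
Coherent structures extend to complexes automatically. Indeed, $\AS\to\Ch^b(\AS)$ induces a monoidal equivalence of derived module categories, and $\Ch^b(\AS)$ is generated by $\AS$ under shifts and cones. If $\MS$ and $\CS$ are pretriangulated, (F2) therefore gives
\[
\Zc(\Ch^b(\AS),\MS)\simeq\Zc(\AS,\MS),\qquad \Map_\star(\Ch^b(\AS),\CS)\simeq\Map_\star(\AS,\CS).
\]
If $H^0\MS$ and $H^0\CS$ are also idempotent complete, we may likewise use complexes over the Karoubi envelope of $\AS$. This applies to $\CS=\Ch^b(\BS)$ when $\BS$ is idempotent complete \cite{BS}.
\end{remark}

\subsection{Test sets}

\begin{definition}
A set $\XC$ of objects of $\AS$, containing $\one$, is a \emph{test set} if every $N\in\Zc(\AS)$ with $\uHom(X,N(\one))\simeq0$ for all $X\in\XC$ satisfies $\uHom_{\Zc(\AS)}(\id,N)\simeq0$.
\end{definition}

\begin{theorem}\label{thm:lifting}
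Let $\XC$ be a test set for $\AS$.
\begin{enumerate}
\item Let $\MS$ be a $\star$-bimodule dg category and let $(Z,\tau)\in\ZS(\AS,H^0\MS)$. Suppose that $H^{<0}\,\uHom(X\star Z,Z)=0$ for $X\in\XC$. Then the map of spaces of objects $\Zc(\AS,\MS)^\simeq\to\ZS(\AS,H^0\MS)^\simeq$ has contractible fiber over $(Z,\tau)$.
\item Let $\CS$ be a monoidal dg category and let $F\colon\AS\to H^0\CS$ be a $\kk$-linear monoidal functor. Suppose that $H^{<0}\,\uHom(F(X),\one)=0$ for $X\in\XC$. Then $\Map_\star(\AS,\CS)\to\Map_\star(\AS,H^0\CS)$ has contractible fiber over $F$.
\end{enumerate}
\end{theorem}

The set of all objects is trivially a test set. For this set the hypothesis in (1) is equivalent to \eqref{eq:EH}, by rigidity. We prove the theorem in \S\ref{ss:prooflifting}, where test sets enter through the following lemma.

\begin{lemma}\label{lem:key}
Let $\XC$ be a test set, let $G\colon\MS\to\MS'$ be a map of $\star$-bimodule dg categories, and let $U\in\Zc(\AS,\MS)$ have underlying object $Z$. Suppose that $G$ is a quasi-isomorphism on $\uHom(X\star Z,Z)$ for all $X\in\XC$. Then $\uEnd_{\Zc(\AS,\MS)}(U)\to\uEnd_{\Zc(\AS,\MS')}(GU)$ is a quasi-isomorphism.
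\end{lemma}

\begin{proof}
The functors $U$ and $GU$ preserve compact objects. Their right adjoints are therefore continuous, and are bimodule functors by (F3). The map in question is obtained by applying $\uHom_{\Zc(\AS)}(\id,-)$ to $U^RU\to(GU)^RGU$. Let $N$ be the cone of this last map. We have $\uHom(X,U^RU(\one))\simeq\uHom(X\star Z,Z)$, and similarly for $GU$. Hence $\uHom(X,N(\one))\simeq0$ for $X\in\XC$, and so $\uHom_{\Zc(\AS)}(\id,N)\simeq0$.
\end{proof}

\subsection{Postnikov towers}\label{ss:postnikov}

Let $\DS$ be a monoidal dg category, or a $\star$-bimodule dg category over $\AS$, with hom complexes in degrees $\leq0$. Let $\DS_n$ be obtained by applying the truncation $\tau^{\geq-n}$ to all hom complexes, so that $\DS_0=H^0\DS$ and $\DS\simeq\lim_n\DS_n$. Fix $n\geq1$ and put $N(X,Y)=H^{-n}\uHom_\DS(X,Y)$. We write $\DS_0\oplus N[j]$ for the split square-zero extension. It has a projection to $\DS_0$ and a zero section.

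\begin{lemma}\label{lem:postnikov}
There are pullback squares of monoidal (respectively $\star$-bimodule) dg categories over $\DS_0$, for all $j\geq0$,
\[
\begin{tikzcd}
\DS_n\ar[r]\ar[d]&\DS_0\ar[d]\\ \DS_{n-1}\ar[r]&\DS_0\oplus N[n+1]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\DS_0\oplus N[j]\ar[r]\ar[d]&\DS_0\ar[d]\\ \DS_0\ar[r]&\DS_0\oplus N[j+1]
\end{tikzcd}
\]
in which the maps out of $\DS_0$ are zero sections.
\end{lemma}

\begin{proof}
For a complex $M$ in degrees $\leq0$, put $M_n=\tau^{\geq-n}M$ and $N=H^{-n}M$. Then $N[n]$ is a subcomplex of $M_n$. Let $M_n'$ be the cone of this inclusion. As a graded module it is $M_n\oplus N[n+1]$. The functor $M\mapsto M_n'$ is lax symmetric monoidal via
\[
(x,a)\otimes(y,b)\mapsto(x\otimes y,\ \bar x\otimes b+a\otimes\bar y),
\]
where bars denote images in $H^0$. This is a chain map because $n\geq1$.

The projection $M_n'\to M_{n-1}$ is a quasi-isomorphism. The map $M'_n\to M_0\oplus N[n+1]$ given by $(x,a)\mapsto(\bar x,a)$ is a surjective chain map, and its pullback along the zero section is $M_n$. Similarly, the pullback of $M_0\oplus\Cone(\id_{N[j]})\to M_0\oplus N[j+1]$ along the zero section is $M_0\oplus N[j]$.

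All these maps are monoidal natural transformations, so (F1) produces the two squares. In each case we have pulled back a dg functor which is surjective on hom complexes and an isomorphism on $H^0$, hence a fibration. The squares are therefore pullbacks in $\dgCat$, which is where limits of algebras and bimodules are computed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lifting}}\label{ss:prooflifting}

Write $\DS$ for $\MS$ or $\CS$. The hom complexes of all the $\AS^{\otimes r}$ lie in degree zero, so replacing the hom complexes of $\DS$ by their truncations $\tau^{\leq0}$ changes none of the spaces in the statement. We make this replacement.

For $\DS'$ over $\DS_0$, let $L(\DS')$ be the space of lifts to $\DS'$ of the given map $\AS\to\DS_0$. These are lifts of bimodule maps in case (1), and of algebra maps in case (2). The functor $L$ preserves limits, and $L(\DS_0)$ is a point. Fix $n\geq 1$, and put $L_j=L(\DS_0\oplus N[j])$, pointed by the zero section. Lemma \ref{lem:postnikov} gives
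\begin{equation}\label{eq:L}
L(\DS_n)\simeq\fib\big(L(\DS_{n-1})\to L_{n+1}\big),\qquad L_j\simeq\Omega L_{j+1}.
\end{equation}
It suffices to show that $\Omega^2L_j$ is contractible for all $j$. For then each $L_j\simeq\Omega^2L_{j+2}$ is contractible, hence so is each $L(\DS_n)$, and hence so is $L(\DS)=\lim_nL(\DS_n)$.

In case (1), $\Omega L_j$ is the fiber of
\[
\Aut_{\Zc(\AS,\DS_0\oplus N[j])}(Z)\to\Aut_{\Zc(\AS,\DS_0)}(Z).
\]
By hypothesis $N(X\star Z,Z)=0$ for $X\in\XC$. Lemma \ref{lem:key}, applied to the projection, shows that this map is an equivalence.

In case (2), take any point of $\Map_\star(\AS,\DS')$, and use it to make $\DS'$ an $\AS$-bimodule. By (F2) and (F4), the loop space at this point is the fiber of the forgetful map from $(\wh\AS,\wh{\DS'})$-bimodule automorphisms of $\wh{\DS'}$ to right module automorphisms. Right module endofunctors are objects of $\wh{\DS'}$, and bimodule endofunctors are objects of $\Zc(\AS,\wh{\DS'})$. Looping once more, we obtain
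\begin{equation}\label{eq:loops}
\Omega^2\Map_\star(\AS,\DS')\simeq\fib\big(\Aut_{\Zc(\AS,\DS')}(\one)\to\Aut_{\DS'}(\one)\big),
\end{equation}
naturally in $\DS'$. By hypothesis $N(F(X),\one)=0$ for $X\in\XC$. So the projection $\DS_0\oplus N[j]\to\DS_0$ induces an equivalence on both automorphism spaces in \eqref{eq:loops}: on the first by Lemma \ref{lem:key}, and on the second because $\one\in\XC$. Thus $\Omega^2L_j$ is contractible.\qed

\subsection{Restriction and induction}

To produce test sets we compare $\AS$ with a full rigid monoidal subcategory $\BS\subset\AS$. Consider the multiplication functor $m\colon\wh\AS\otimes_{\wh\BS}\wh\AS\to\wh\AS$. It sends the compact generators $X\otimes Y$ to a set of compact generators. So $m^R$ is continuous and conservative, and it is a bimodule functor by (F3).

Objects of $\Zc(\BS,\ES)$ are the same as $\wh\AS$-bimodule functors $\wh\AS\otimes_{\wh\BS}\wh\AS\to\ES$, and the restriction $\Res\colon\Zc(\AS,\ES)\to\Zc(\BS,\ES)$ is precomposition with $m$. Its left adjoint $\Ind$ is precomposition with $m^R$. Define
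\[
Q_\BS:=m\,m^R\in\Zc(\AS).
\]
This is a comonad, with counit $\varepsilon\colon Q_\BS\to\id$ and comultiplication $\gamma\colon Q_\BS\to Q_\BS Q_\BS$. For $U,U'\in\Zc(\AS,\ES)$ we have
\begin{equation}\label{eq:Q}
\Ind\Res U\simeq UQ_\BS,\qquad \uHom_{\Zc(\AS,\ES)}(UQ_\BS,U')\simeq\uHom_{\Zc(\BS,\ES)}(\Res U,\Res U').
\end{equation}
In particular $Q_\BS$ corepresents $N\mapsto\uHom(\Res\id,\Res N)$. This makes $Q_\BS$ functorial for inclusions of subcategories, compatibly with \eqref{eq:Q}. Note that $Q_\AS=\id$.

Let $i\colon\wh\BS\to\wh\AS$ be the inclusion, so that $i^R$ is restriction of modules. For $N\in\Zc(\AS)$ put $N_\BS=i^RNi\in\Zc(\BS)$. Then \eqref{eq:Q} and (F3) give
\begin{equation}\label{eq:restrict}
\uHom_{\Zc(\AS)}(Q_\BS,N)\simeq\uHom_{\Zc(\BS)}(\id,N_\BS).
\end{equation}

\section{Test sets for Hecke categories}

\subsection{The Hecke category}\label{ss:hecke}

Let $V$ be a realization of $(W,S)$ over $\kk$, with simple roots $\alpha_s\in V$, and let $R=\mathrm{Sym}(V)$ with $V$ in degree $2$. We make the usual assumptions \cite[Remark 3.1]{EH}: the realization is balanced and Demazure surjective, and the relevant Jones--Wenzl projectors exist and are rotatable. Let $\HC$ be the category of \cite{EW}, with shifts and finite sums adjoined and with morphisms of degree zero. No Coxeter type is excluded. The $H_3$ relation is now explicit \cite{Nec,San}, though we do not need its form.

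The graded hom spaces are free over $R$, the graded endomorphism ring of $\one$ is $R$, and each $B_s$ is self-dual. Thus \S\ref{s:lifting} applies to $\HC$, to each $\HC_I$, and to any extended Hecke category. The dots $\eta_s\colon\one\to B_s(1)$ and $\epsilon_s\colon B_s\to\one(1)$ satisfy
\begin{equation}\label{eq:dots}
\epsilon_s\eta_s=\alpha_s,\qquad \id_{B_s}\,f-s(f)\,\id_{B_s}=\partial_s(f)\,\eta_s\epsilon_s\qquad(f\in R).
\end{equation}
In particular, $W$-invariant polynomials are central.

\begin{theorem}\label{thm:test}
Let $\AS$ be an extended Hecke category and let $\JC$ be sufficient. Then the objects of the categories $\HC_J$, $J\in\JC$, form a test set for $\AS$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Rouquier complexes}

Let $F_s=(\underline{B_s}\to\one(1))$ and $F_s^{-1}=(\one(-1)\to\underline{B_s})$, with the underlined terms in degree zero. Write $F(\beta)$ for the Rouquier complex of a braid $\beta$. The identity of $B_s$ gives a chain map $F_s\to F_s^{-1}$, and Gaussian elimination shows that
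\begin{equation}\label{eq:crossing}
\Cone(F_s\to F_s^{-1})\simeq\Cone\big(\alpha_s\colon\one(-1)\to\one(1)\big).
\end{equation}
For a reduced expression $w=s_1\cdots s_r$, put $\Delta_w=F_{s_1}\star\cdots\star F_{s_r}$ and $\nabla_w=F_{s_1}^{-1}\star\cdots\star F_{s_r}^{-1}$. Call $\Lambda\subset W$ \emph{closed} if it is downward closed in the Bruhat order. In that case let $\KC_\Lambda\subset\KC^b(\HC)$ be the triangulated subcategory generated by the $\Delta_x(m)$ with $x\in\Lambda$. We need the following facts from \cite[\S6]{ARV}.
\begin{enumerate}
\item[(R1)] If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_x\star\Delta_y\simeq\Delta_{xy}$ and $\nabla_x\star\nabla_y\simeq\nabla_{xy}$. The inverse of $\Delta_w$ is $\nabla_{w^{-1}}$.
\item[(R2)] If $x\neq y$, then $\uHom(\Delta_x,\nabla_y(m))\simeq0$ for all $m$.
\item[(R3)] The category $\KC_\Lambda$ is also generated by the $\nabla_x(m)$ with $x\in\Lambda$, and $\KC_{W_I}=\KC^b(\HC_I)$ for $I\subset S$. For each $w$ there is a triangle $C_w\to\Delta_w\to\nabla_w$ with $C_w\in\KC_{\{x<w\}}$.
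\end{enumerate}
The descent set $D(w)=\{s\in S\mid ws<w\}$ is finitary. It is disjoint from $I$ exactly when $w$ is minimal in $wW_I$.

\subsection{A filtration}

Write $Q_I=Q_{\HC_I}\in\Zc(\HC)$. We study its underlying object through the functor which that object corepresents.

Fix $Y\in\wh\HC$ and let $G=Y\star(-)$. For $\Lambda$ closed and $I\subset S$, let $\wh\HC_{\Lambda,I}\subset\wh\HC$ be the localizing subcategory generated by $\KC_\Lambda\star\HC_I$. It is a right $\wh\HC_I$-submodule. Let $T_\Lambda(I)$ be the complex of right $\wh\HC_I$-linear transformations from the inclusion $\wh\HC_{\Lambda,I}\to\wh\HC$ to the restriction of $G$. It is contravariant in $\Lambda$ and in $I$. Since $\wh\HC_{\{1\},I}=\wh\HC_I$ is the free module, evaluation at $\one$ gives
\begin{equation}\label{eq:base}
T_{\{1\}}(I)\simeq\uHom(\one,Y).
\end{equation}

\begin{lemma}\label{lem:corep}
We have $T_W(I)\simeq\uHom(Q_I(\one),Y)$, naturally in $I$ and $Y$.
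\end{lemma}

\begin{proof}
Let $\ES$ be the category of continuous endofunctors of $\wh\HC$, made into a bimodule by $(X\cdot\Phi\cdot X')(-)=\Phi(-\star X)\star X'$. Then $\Zc(\HC_I,\ES)$ is the category of right $\wh\HC_I$-linear endofunctors. For $I=S$ it is equivalent to $\wh\HC$, by evaluating an endofunctor at $\one$. Let $U,U'\in\Zc(\HC,\ES)$ correspond to $\one$ and $Y$. Then $UQ_I$ corresponds to $Q_I(\one)$, and the claim is \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $\Lambda$ and $\Lambda'=\Lambda\sqcup\{w\}$ be closed, and put $E_w(I)=\fib(T_{\Lambda'}(I)\to T_\Lambda(I))$.
\begin{enumerate}
\item If $I$ meets $D(w)$, then $E_w(I)\simeq0$.
\item Otherwise $E_w(I)\simeq\uHom(\nabla_w,Y\star\Delta_w)$, naturally in $Y$, and the restriction $E_w(I)\to E_w(\emptyset)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and (R3), the category $\wh\HC_{\Lambda,I}$ is generated by the $\Delta_x(m)$ with $x\in\Lambda W_I$, and also by the corresponding $\nabla_x(m)$. In case (1) we have $\Lambda'W_I=\Lambda W_I$, which proves the claim.

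In case (2), every element of $wW_I$ is $\geq w$. So $wW_I$ is disjoint from $\Lambda$, and hence from $\Lambda W_I$. Consider the fully faithful right $\wh\HC_I$-linear functors
\[
i\colon\wh\HC_{\Lambda,I}\hookrightarrow\wh\HC_{\Lambda',I},\qquad j=\Delta_w\star(-)\colon\wh\HC_I\to\wh\HC_{\Lambda',I}.
\]
Their images together generate the target. They preserve compact objects, so $i^R$ and $j^R$ are continuous and $\wh\HC_I$-linear. By (R1) and (R2), we have $j^Ri\simeq0$ and $i^R\nabla_w\simeq0$.

Let $P$ be the cone of $ii^R\to\id$. Since $C_w$ lies in the image of $i$ and $i^R\nabla_w\simeq0$, the triangle $ii^R\Delta_w\to\Delta_w\to P\Delta_w$ is the triangle in (R3). The counit $Pjj^R\to P$ is an equivalence: both sides vanish on the image of $i$, and it is an equivalence on the image of $j$. Using the two adjunctions, with hom complexes of $\wh\HC_I$-linear functors to $\wh\HC$, we find
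\[
E_w(I)\simeq\fib\big(\uHom(\id,G)\to\uHom(ii^R,G)\big)\simeq\uHom(P,G)\simeq\uHom(Pjj^R,G)\simeq\uHom(Pj,Gj).
\]
The source of $Pj$ and $Gj$ is the free module, so the last term is $\uHom(\nabla_w,G\Delta_w)$.

The resulting equivalence is evaluation at $\Delta_w$. In other words, it is the map on vertical fibers in the square
\[
\begin{tikzcd}
T_{\Lambda'}(I)\ar[r]\ar[d]&\uHom(\Delta_w,G\Delta_w)\ar[d]\\
T_\Lambda(I)\ar[r]&\uHom(C_w,G\Delta_w)
\end{tikzcd}
\]
which expresses naturality with respect to $C_w\to\Delta_w$. The square for $I$ factors through the square for $\emptyset$. Both induce equivalences on fibers, so $E_w(I)\to E_w(\emptyset)$ is an equivalence.
\end{proof}

\subsection{Reduction to finite parabolic subgroups}

Let $\PC$ be the poset of finitary subsets of $S$.

\begin{proposition}\label{prop:descent}
The map $\colim_{I\in\PC}Q_I\to\id$ is an equivalence in $\Zc(\HC)$.
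\end{proposition}

\begin{proof}
This can be checked on underlying objects. By Lemma \ref{lem:corep}, we must show that $\uHom(\one,Y)\to\lim_IT_W(I)$ is an equivalence for every $Y$.

Enumerate $W$ by nondecreasing length. The initial segments $\Lambda_1=\{1\},\Lambda_2,\ldots$ are closed, and $\wh\HC=\colim_r\wh\HC_{\Lambda_r,I}$. Hence $T_W(I)=\lim_rT_{\Lambda_r}(I)$. The poset $\PC$ has a least element, so it is contractible, and \eqref{eq:base} shows that $\uHom(\one,Y)\to\lim_IT_{\Lambda_1}(I)$ is an equivalence. It remains to prove that $\lim_IE_w(I)\simeq0$ for $w\neq1$.

Let $\PC_w\subset\PC$ consist of the subsets which meet $D(w)$. It is upward closed. It is also contractible, by the natural inclusions $I\supset I\cap D(w)\subset D(w)$. Put $E=E_w(\emptyset)$, and consider the map from the diagram $E_w(-)$ to the constant diagram $E$. By Lemma \ref{lem:graded}, its cone is constant with value $E$ on $\PC_w$ and is zero elsewhere. The cone is therefore the right Kan extension of a constant diagram on $\PC_w^{\mathrm{op}}$, and
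\[
\lim_IE_w(I)\simeq\fib\big(C^*(\PC;E)\to C^*(\PC_w;E)\big)\simeq0.\qedhere
\]
\end{proof}

\subsection{The transfer}

\begin{proposition}\label{prop:transfer}
Suppose that $W$ is finite, and let $J\subset S$. There is a morphism $t\colon\id\to Q_J$ in $\Zc(\HC)$ such that $\varepsilon\circ t$ acts on the underlying object $\one$ as the scalar $[W:W_J]$.
\end{proposition}

\begin{proof}
Write $Q=Q_J$, $q=Q(\one)$ and $r=[W:W_J]$. We first show that $Q$ is dualizable, then build $t$ from the duality, and finally compute $\varepsilon\circ t$.

By Lemmas \ref{lem:corep} and \ref{lem:graded}, the functor $Y\mapsto\uHom(q,Y)$ is an iterated extension of the functors
\[
Y\mapsto\uHom(\nabla_w,Y\star\Delta_w)\simeq\uHom(\nabla_w\star\nabla_{w^{-1}},Y),
\]
one for each minimal coset representative $w$ of $W/W_J$. By the Yoneda lemma, $q$ is an iterated extension of the $r$ objects $\nabla_w\star\nabla_{w^{-1}}$. In particular $q$ lies in $\KC^b(\HC)$, and so it is dualizable. The underlying functor of $Q$ is $q\star(-)$, which thus has a continuous right adjoint. By (F3), $Q$ has a dual $Q^R$ in $\Zc(\HC)$, with unit $u\colon\id\to Q^RQ$ and counit $e\colon QQ^R\to\id$. Its underlying object $q^\vee$ is dual to $q$.

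Let $b\colon Q^RQ\to QQ^R$ be the braiding, and define $t$ to be the composite
\[
\id\xrightarrow{\ u\ }Q^RQ\xrightarrow{\ b\ }QQ^R\xrightarrow{\ \gamma Q^R\ }QQQ^R\xrightarrow{\ Qe\ }Q .
\]
The counit axiom for $\gamma$ gives $\varepsilon\circ t=e\circ b\circ u$. The underlying morphism is a scalar $d\in\End_\HC(\one)=\kk$.

To compute $d$ we localize. The polynomial $\delta=\prod_{s\in S}\prod_{w\in W}w(\alpha_s)$ is nonzero and $W$-invariant, hence central. Inverting the maps $\delta\cdot\id_X$ in $\KC^b(\HC)$ gives a triangulated monoidal category $\KC_\delta$. Its morphisms $X\to X'$ are the degree zero elements of $\big(\bigoplus_m\Hom(X,X'(m))\big)[\delta^{-1}]$. In $\KC_\delta$ we have $\Hom(\one,\one[1])=0$, and $\End(\one)$ is a commutative ring $R_0$ containing $\kk$.

By \eqref{eq:crossing}, $F_s\cong F_s^{-1}$ in $\KC_\delta$. Hence $\nabla_w\star\nabla_{w^{-1}}\cong\Delta_w\star\nabla_{w^{-1}}\cong\one$. The extensions which build $q$ then split, so $q\cong\one^{\oplus r}$ and $q^\vee\cong\one^{\oplus r}$ in $\KC_\delta$. The sums of copies of $\one$ form a monoidal subcategory equivalent to the category of finite free $R_0$-modules.

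The morphism underlying $b$ is the half-braiding of one of $Q,Q^R$, evaluated on the underlying object of the other. A half-braiding is natural on $\KC^b(\HC)$, hence on $\KC_\delta$, and it is the identity when evaluated on $\one$. On $\one^{\oplus r}$ it must therefore be the ordinary flip of free $R_0$-modules. So the image of $d$ in $R_0$ is the trace of the identity of a free module of rank $r$, and $d=r$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:test} and \ref{thm:C}}\label{ss:proofC}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $N\in\Zc(\AS)$ satisfy $\uHom(X,N(\one))\simeq0$ for all $X\in\HC_J$ and $J\in\JC$. Equivalently, $N_{\HC_J}\simeq0$ for $J\in\JC$. For a full rigid monoidal subcategory $\BS\subset\AS$, put
\[
h(\BS)=\uHom_{\Zc(\BS)}(\id,N_\BS).
\]
We know that $h(\HC_J)\simeq0$ for $J\in\JC$, and we must show that $h(\AS)\simeq0$.

First let $I$ be finitary. Choose $a_J\in\kk$ with $\sum_Ja_J[W_I:W_J]=1$, where $J$ runs over the members of $\JC$ contained in $I$. Apply Proposition \ref{prop:transfer} to the Hecke category $\HC_I$. The endomorphism $\sum_Ja_J\,\varepsilon_J\circ t_J$ of $\id\in\Zc(\HC_I)$ is the identity on the underlying object, so it is invertible. Thus $\id$ is a retract of $\bigoplus_JQ_J$ in $\Zc(\HC_I)$. By \eqref{eq:restrict}, $h(\HC_I)$ is a retract of $\bigoplus_Jh(\HC_J)\simeq0$.

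Next, Proposition \ref{prop:descent} and \eqref{eq:restrict} give $h(\HC)\simeq\lim_Ih(\HC_I)\simeq0$.

Finally, let $Q=Q_\HC=mm^R\in\Zc(\AS)$, so that $\uHom(Q,N)\simeq h(\HC)\simeq0$. As an $(\wh\AS,\wh\HC)$-bimodule,
\[
\wh\AS\otimes_{\wh\HC}\wh\AS=\bigoplus_{g\in\Gamma}\wh\AS\otimes_{\wh\HC}\wh\AS_g .
\]
The functor $m$ is an equivalence on each summand, because $\wh\AS_g$ is the free left $\wh\HC$-module on an invertible object. Restriction to $\Zc(\HC,\wh\AS)$ amounts to regarding a bimodule endofunctor as an $(\wh\AS,\wh\HC)$-bimodule endofunctor. Hence $\Res Q\simeq\bigoplus_\Gamma\Res\id$, and \eqref{eq:Q} gives $QQ\simeq\bigoplus_\Gamma Q$. It follows that $\uHom(Q^k,N)\simeq0$ for all $k\geq1$.

The augmented simplicial object $Q^{\bullet+1}\to\id$ splits after applying the continuous conservative functor $m^R$. So $\id$ is the colimit of $Q^{\bullet+1}$, and $h(\AS)\simeq0$.
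\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:test}, we may apply Theorem \ref{thm:lifting} to $\Ch^b(\MS)$ and to $\Ch^b(\BS)$. By Remark \ref{rmk:complexes}, the spaces of coherent lifts to $\Ch^b(\AS)$ are contractible. Applying $H^0$ to a coherent lift gives the statements about $\KC^b(\AS)$.
\end{proof}

\section{Flattening and induction}

\subsection{The extensions}

The category $\HC_n^{\mathrm{ext}}$ of \cite{Eli,MMV1} is an extended Hecke category with $S=\Z/n$ and $\Gamma=\Z$. It is generated by $\HC_n^{\mathrm{aff}}$ and an invertible object $\omega$ with $\omega\star B_i\star\omega^{-1}\cong B_{i+1}$. For $\HC_n$ we use the permutation realization or, over a field of characteristic zero, the span of the roots.

\begin{definition}\label{def:flat}
A \emph{flattening functor} is a $\kk$-linear monoidal functor $\Flat\colon\HC_n^{\mathrm{ext}}\to\KC^b(\HC_n)$ which fixes the $\one(m)$, fixes $B_i$ and $\epsilon_i$ for $1\leq i\leq n-1$, and sends $\omega$ to a shift of $F(\sigma_1\cdots\sigma_{n-1})$ or of its mirror image $F(\sigma_1^{-1}\cdots\sigma_{n-1}^{-1})$.
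\end{definition}

The evaluation functors of \cite{MMV1} are of the mirror kind.

\begin{proof}[Proof of Corollary \ref{cor:flat}]
We apply Theorem \ref{thm:C} with $\JC=\PC$. Let $I$ be finitary and let $X\in\HC_I$. As $I$ is a proper subset of $\Z/n$, there is a $j$ with $0\notin I+j$. Then $X'=\omega^j\star X\star\omega^{-j}$ is a sum of shifts of products of $B_1,\ldots,B_{n-1}$, so $\Flat X'$ lies in $\HC_n$. Conjugating by the invertible complex $\Flat(\omega^j)$ gives $\uHom(\Flat X,\one)\simeq\uHom(\Flat X',\one)$, which is concentrated in degree zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ind}]
The tensor product of the graded categories $\HC_a^{\mathrm{ext}}$ and $\HC_b^{\mathrm{ext}}$ is an extended Hecke category for the product Coxeter system, with $\Gamma=\Z^2$. Theorem \ref{thm:B} extends $\Psi$ to its homotopy category. Now precompose with the external product of complexes.
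\end{proof}

By Remark \ref{rmk:complexes}, both corollaries also hold for the Karoubi envelopes used in \cite{MMV1,MMV2}.

\subsection{Negative Exts}

The idea is that a positive affine braid can flatten to a braid in which two strands link negatively.

\begin{proof}[Proof of Proposition \ref{prop:neg}]
Let $R'$ be obtained from $R$ by inverting all roots other than $\pm\alpha_2$. For a braid $\beta$ put
\[
M^k(\beta)=R'\otimes_R\bigoplus_mH^k\,\uHom(\one,F(\beta)(m)).
\]
We claim that if $\beta$ is pure, and its strands $2$ and $3$ have linking number $l$, then $M^k(\beta)\cong M^k(\sigma_2^{2l})$.

The standard generator $A_{ab}$ of the pure braid group has the form $g\sigma_s^2g^{-1}$, where the permutation of $g$ takes $\alpha_s$ to the root $\pm\alpha_{ab}$ of the transposition $(a\,b)$. For pure braids $\beta_1,\beta_2$, the map in \eqref{eq:crossing} gives a map $F(\beta_1A_{ab}\beta_2)\to F(\beta_1\beta_2)$. Up to homotopy, polynomials slide through a Rouquier complex according to its permutation \cite[Lemma 3.3]{EH}. So left multiplication by $\alpha_{ab}$ is nullhomotopic on the cone of this map. Without changing $M^k$, we may therefore delete from a word for $\beta$ all the letters $A_{ab}^{\pm1}$ other than $A_{23}^{\pm1}$. This proves the claim.

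Choose $x\in V$ with $\partial_2(x)=1$ and let $\xi=x\,\id_{B_2}-\id_{B_2}\,x$. Omitting grading shifts, the familiar minimal complex of $F(\sigma_2^{-4})$ is
\[
\one\xrightarrow{\ \eta_2\ }B_2\xrightarrow{\ \xi\ }B_2\xrightarrow{\ \eta_2\epsilon_2\ }B_2\xrightarrow{\ \xi\ }\underline{B_2}.
\]
The graded hom space from $\one$ to $B_2$ is free on $\eta_2$. Taking homs from $\one$ thus gives
\[
R\xrightarrow{\ 1\ }R\xrightarrow{\ 0\ }R\xrightarrow{\ \alpha_2\ }R\xrightarrow{\ 0\ }\underline R,
\]
and $M^{-1}(\sigma_2^{-4})\cong R'/(\alpha_2)\neq0$.

Suppose that $\Flat(\omega)$ is a shift of $F(c)$, where $c=\sigma_1\cdots\sigma_{n-1}$. Consider the complex
\[
P=(\omega\star F_{n-1}\star\cdots\star F_1)^{2n}\star\omega^{-2n}.
\]
Its terms $P^i$ lie in $\HC_n^{\mathrm{aff}}$, and vanish for $i<0$. The extension of $\Flat$ is exact and monoidal, so it sends $P$ to $F(\beta)$, where $\beta=y^{2n}c^{-2n}$ and $y=c\,\sigma_{n-1}\cdots\sigma_1$. In the pure braid $y$ the first strand encircles the others, and $c^n$ is the full twist. So $\beta$ is pure with $l=-2$, and $M^{-1}(\beta)\neq0$. But $F(\beta)$ is an iterated extension of the complexes $\Flat(P^i)[-i]$ with $i\geq0$. Hence some $\uHom(\one,\Flat(P^i(m)))$ has cohomology in a negative degree.

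For the mirror kind, replace each $F_i$ in $P$ by $F_i^{-1}$ and use $\uHom(-,\one)$ throughout. Now $P$ lies in degrees $\leq0$ and $l=2$. The same argument applies, since $\uHom(F(\sigma_2^4),\one)\simeq\uHom(\one,F(\sigma_2^{-4}))$.
\end{proof}

\section{The remaining hypotheses}\label{s:sharp}

\subsection{Negative self-Exts}

\begin{proposition}
Let $\kk$ be a field of characteristic not $2$, and let $\HC$ be the Hecke category with $S=\emptyset$ and $R=\kk[x]$. There are an additive $\star$-bimodule category $\MS$ and an object of $\ZS(\HC,\KC^b(\MS))$ which has no lift to $\ZS(\KC^b(\HC),\KC^b(\MS))$.
\end{proposition}

\begin{proof}
Take the quiver with vertices $P_0,P_1,P_2$ and arrows $a_i\colon P_i\to P_{i+1}$ and $b_i\colon P_{i+1}\to P_i$ of degree $1$, for $i=0,1$. Divide its path category by $a_1a_0$ and by all paths of length three, and adjoin shifts and sums to obtain $\MS$. The element $z=\sum_i(a_ib_i+b_ia_i)$ is central of degree $2$. Let $x$ act on the left by $z$, and on the right by $0$. Put
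\[
Z=\big(P_0\xrightarrow{a_0}P_1(1)\xrightarrow{a_1}P_2(2)\big).
\]
Then $b=b_0+b_1$ is a nullhomotopy of $z\cdot\id_Z$, so $(Z,\id)\in\ZS(\HC,\KC^b(\MS))$. It is the only nullhomotopy of its degree, as one sees by testing $\lambda b_0+\lambda'b_1$ on $P_0$ and $P_2$. The closed map $b^2=b_0b_1$ is nonzero. It is not exact, because $Z$ has no endomorphisms of cohomological degree $-3$.

Suppose that a lift $\tau$ exists. Let $K=(\one(-2)\xrightarrow{x}\underline\one)$, and call its generator in degree $-1$ $\theta$. Since $x$ acts by zero on the right, there is a natural projection $p\colon(-)\star K\to\id$. Put $\mu=p\circ\tau_K^{-1}\colon K\star Z\to Z$. By naturality with respect to $\one\to K$, we may represent $\mu$ by a chain map which is the identity on $Z$. Its component on $\theta Z$ is then a nullhomotopy of $z$, so it equals $b$.

By multiplicativity, $\mu_2:=\mu\circ(\id_K\star\mu)$ is homotopic to $p\circ p\circ\tau_{K\star K}^{-1}$. Let $f$ be the signed flip of $K\star K$. Since $p\circ p\circ(\id_Z\star f)=p\circ p$, naturality gives $\mu_2\simeq\mu_2\circ(f\star\id_Z)$. The difference of these two maps is the projection $K\star K\star Z\to\theta\theta Z$ followed by $2b^2$. This projection is split, as one sees by applying twice the section $\theta v\mapsto\theta v-bv$ of $K\star Z\to\theta Z$. Hence $2b^2$ is exact, a contradiction.
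\end{proof}

\subsection{Bad characteristic}

\begin{proposition}
Let $\kk=\mathbb F_2$ and $W=S_2$. There are an extended Hecke category $\AS$ and a monoidal dg category $\CS$ with $H^0\CS=\AS$ and $H^{<0}\,\uHom_\CS(\one(m),\one)=0$ for all $m$, such that the identity $\AS\to H^0\CS$ has no coherent monoidal lift.
\end{proposition}

\begin{proof}
Use the permutation realization, so that $\alpha=x_1+x_2$ is invariant, and let $\BS=\HC/(\alpha)$. Let $N(X,Y)\subset\Hom_\BS(X,Y(2))$ consist of the maps which factor through sums of shifts of $B_s$. This is an ideal for composition and for $\star$. We have $N(\one(m),\one)=0$, since any such map is a multiple of $\epsilon_s\eta_s=\alpha$.

Let $\AS$ be the direct sum of copies of $\HC$ indexed by $\Gamma=\Z^3$, with the untwisted product. Both $\HC$ and $\AS$ have evident monoidal functors to $\BS$. Let $L_j(\HC)$ and $L_j(\AS)$ be the spaces of their lifts to $\BS\oplus N[j]$. As in \eqref{eq:L}, we have $L_j\simeq\Omega L_{j+1}$.

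The maps $\xi_X=x_1\,\id_X-\id_X\,x_1$ lie in $N(X,X)$. They are natural in $X\in\HC$, and satisfy $\xi_{X\star Y}=\xi_X\star\id+\id\star\xi_Y$. By \eqref{eq:dots}, $\xi_{B_s}=\eta_s\epsilon_s$ in $\BS$. This is nonzero, because $\id$ and $\eta_s\epsilon_s$ form an $R$-basis of the graded endomorphisms of $B_s$. So $\id+\xi$ is a nontrivial monoidal automorphism of the trivial lift $\HC\to\BS\oplus N$. Therefore $\pi_3L_2(\HC)\cong\pi_1L_0(\HC)\neq0$.

For $\AS'=\HC$ or $\AS$, let
\[
E(\AS')=\fib\big(\uEnd_{\Zc(\AS',\BS\oplus N[4])}(\one)\to\uEnd_{\Zc(\AS',\BS)}(\one)\big).
\]
Since $L_2\simeq\Omega^2L_4$ and $N(\one,\one)=0$, formula \eqref{eq:loops} gives $\pi_iL_2(\AS')\cong H^{-i}E(\AS')$. The group $\Gamma$ acts trivially on both sides of the bimodules involved. So $\Zc(\AS,-)$ is the category of local systems on $B\Gamma=(S^1)^3$ with values in $\Zc(\HC,-)$, and $E(\AS)\simeq C^*((S^1)^3;\kk)\otimes E(\HC)$. It follows that $\pi_0L_2(\AS)$ contains $H^3((S^1)^3;\kk)\otimes\pi_3L_2(\HC)\neq0$.

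Choose a lift $\Phi\colon\AS\to\BS\oplus N[2]$ outside the trivial component, and let $\CS$ be the pullback of $\Phi$ along the zero section. The hom complexes of $\CS$ have cohomology $\AS$ in degree $0$ and $N$ in degree $-1$. A coherent lift of the identity would be a section of $\CS\to\AS$. This would give a path in $L_2(\AS)$ from $\Phi$ to the trivial lift, which is impossible.
\end{proof}

\end{document}
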